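\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\setenumerate[1]{label=\upshape(\roman*),itemsep=3pt,topsep=3pt}

\newcommand\C{\mathbb C}
\newcommand\Ch{\widehat{\mathbb C}}
\newcommand\D{\mathbb D}
\newcommand\T{\mathbb T}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\N{\mathbb N}
\newcommand\W{\mathcal W}
\newcommand\diam{\operatorname{diam}}
\newcommand\dist{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Self-similar sets as Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
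Let $A$ be a connected attractor of orientation-preserving similarities of the plane whose inverses fit together to a map $q\colon A\to A$. We prove that a quasiconformal homeomorphism of the sphere conjugates $q$ to a rational map on its Julia set if and only if $A$ is of bounded turning and $q$ extends to a branched covering for which $A$ is completely invariant. The first condition always holds in the postcritically finite case. If $A$ has no cut points, the second can be replaced by the requirement that no piece of $A$ lies in a hole of another. In particular, every invertible postcritically finite fractal $N$-gon that omits its center corresponds to a McMullen map $z^n+c/z^m$ with $n+m=N$. This gives a dictionary of the kind proposed by Silvestri. We also show that it is far from being onto.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

\noindent
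Two classical sources of planar fractals are iterated function systems of similarities and the iteration of rational maps. Sets from the two sources sometimes look alike: the Sierpi\'nski triangle, for example, is homeomorphic to the Julia set of $z^2-16/(27z)$. Conformal maps are too rigid to explain such coincidences, and so one looks for quasiconformal maps that carry one dynamical system to the other. In this paper we determine when they exist.

We first have to say which dynamical system lives on a self-similar set. Let $N\ge2$, and let $f_j(z)=\lambda_jz+b_j$, $j=0,\dots,N-1$, be distinct maps with $0<|\lambda_j|<1$. Their \emph{attractor} is the non-empty compact set $A\subset\C$ that is the union of its \emph{pieces} $A_j=f_j(A)$.

\begin{definition}[Invertible systems]
The maps $f_j$ form an \emph{invertible system} if $A$ is connected and contains more than one point, and $f_i^{-1}=f_j^{-1}$ on $A_i\cap A_j$ for all $i,j$. We then define $q\colon A\to A$ by $q=f_j^{-1}$ on $A_j$.
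\end{definition}

The map $q$ is continuous. Its \emph{critical set} is $C=\bigcup_{i\ne j}A_i\cap A_j$. The system is \emph{postcritically finite} if every point of $C$ has a finite orbit under $q$.

\begin{definition}[Realization]
A rational map $R$ with Julia set $J(R)$ \emph{realizes} an invertible system if there is a quasiconformal homeomorphism $\varphi\colon\Ch\to\Ch$ such that $\varphi(A)=J(R)$ and $\varphi\circ q=R\circ\varphi$ on $A$.
\end{definition}

Several instances of this correspondence are known. Bandt \cite{Ba} related certain self-similar dendrites with two pieces to quadratic polynomials, and Kameyama \cite{Ka} treated the Sierpi\'nski triangle topologically. Ero\u glu, Rohde, and Solomyak \cite{ERS} added the hexagasket. They also showed that, under suitable hypotheses, a topological conjugacy with a given rational map is automatically quasisymmetric. For two pieces see also Ha\"\i ssinsky and Pilgrim \cite{HP}. Recently Ioannidis and Vellis \cite{IV} showed that the Vicsek tree is, as a set, a quasiconformal image of a quadratic Julia set.

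In his survey \cite{Si}, Silvestri points out that there is no systematic account of which self-similar sets correspond to Julia sets. He proposes, in particular, to find a dictionary between fractal $N$-gons and McMullen maps of degree $N$. We give a criterion for arbitrary invertible systems and derive such a dictionary from it.

The criterion has a topological and a metric part. We call an invertible system \emph{planar} if $q$ extends to an orientation-preserving branched covering $F\colon\Ch\to\Ch$ with $F^{-1}(A)=A$. The set $A$ is of \emph{bounded turning} if for some $K\ge1$ any two points $x,y\in A$ lie in a continuum $E\subset A$ with $\diam(E)\le K|x-y|$.

\begin{theorem}\label{thm:main}
An invertible system is realized by a rational map if and only if it is planar and its attractor is of bounded turning.
\end{theorem}

No assumption is made on the critical orbits or on the contraction ratios. If the critical orbits are finite, then the metric condition can be dropped.

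\begin{cor}\label{cor:pcf}
A postcritically finite invertible system is realized by a rational map if and only if it is planar. The rational map can then be chosen to be postcritically finite.
\end{cor}

\begin{proof}
The attractor is of bounded turning by Proposition~\ref{prop:pcf}, so Theorem~\ref{thm:main} applies. The last assertion is contained in Proposition~\ref{prop:ext}.
\end{proof}

For sets of gasket type the topological condition can be read off from a picture. We say that $A_j$ is \emph{nested} in $A_i$, where $i\neq j$, if $A_j$ meets a bounded component of $\C\setminus A_i$.

\begin{theorem}\label{thm:gasket}
Suppose the attractor $A$ of an invertible system has no cut points. Then the system is realized by a rational map if and only if $A$ is of bounded turning and no piece is nested in another. The last condition holds whenever all ratios $|\lambda_j|$ are equal.
\end{theorem}

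Now let $\xi=e^{2\pi i/N}$ and $0<|\lambda|<1$, and consider
\begin{equation}\label{eq:ngon}
f_j(z)=\xi^j+\lambda\xi^{\sigma(j)}z,\qquad j\in\Z/N\Z,
\end{equation}
where $\sigma\colon\Z/N\Z\to\Z/N\Z$ is arbitrary. The attractor $A$ satisfies $\xi A=A$ and does not depend on $\sigma$. Following Bandt and Hung \cite{BH}, it is called a \emph{fractal $N$-gon}. A \emph{McMullen map} is a map $z^n+c/z^m$ with $n\ge2$, $m\ge1$, and $c\ne0$. Some of these maps have Julia sets of gasket type (see \cite{DMS}).

\begin{theorem}\label{thm:ngon}
Suppose the maps \eqref{eq:ngon} form an invertible system and $0\notin A$. Then there is $n\in\{2,\dots,N-1\}$ with $q(\xi z)=\xi^nq(z)$ for $z\in A$. With $m=N-n$ the following hold:
\begin{enumerate}
\item\label{n1} If $A$ is of bounded turning, and in particular if the system is postcritically finite, then it is realized by a McMullen map $z^n+c/z^m$. Otherwise, no rational map realizes it.
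\item\label{n2} Every McMullen map that realizes the system has the exponents $n$ and $m$.
\item\label{n3} We have $|n-m-2|\le4\sqrt N$.
\end{enumerate}
\end{theorem}

By the last two parts, for large $N$ most McMullen families of degree $N$ contain no map that comes from such an $N$-gon. We do not determine the exact set of parameters $c$ that occur in the other families.

The best known fractal $N$-gons are the \emph{polygaskets}, where $\lambda>0$ is chosen so that the convex hulls of neighboring pieces just touch.

\begin{cor}\label{cor:poly}
Let $N\ge3$ be not divisible by $4$. Then the polygasket with $N$ pieces is the image, under a quasiconformal homeomorphism of the sphere, of the Julia set of a postcritically finite map $z^n+c/z^m$ with $n=2\lfloor N/4\rfloor+2$ and $m=N-n$.
\end{cor}

For $N=3$ and $N=6$ these are the known exponents $(2,1)$ and $(4,2)$. For the pentagasket we get $(4,1)$.

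The main work is in the ``if'' part of Theorem~\ref{thm:main}. Here no rational map is given to us, and Thurston's characterization of rational maps does not apply when critical orbits are infinite. We build the map by surgery. On all but finitely many complementary components of $A$, the map $q$ extends as a similarity. On the boundary circles of the remaining components it induces expanding coverings, and we conjugate these to power maps.

The point is to show that the conjugacies are quasisymmetric. For this we compare adjacent arcs by iterating them until they become large. Each passage through $C$ may cause some distortion. But each passage also doubles the number of small copies of $A$ that crowd around one point, and in the plane there is room for only boundedly many of them. So the total distortion is bounded. We then fill the remaining components with power maps and obtain a quasiregular map with an invariant conformal structure.

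The last step is the usual straightening argument of Sullivan and of Douady and Hubbard (see \cite{BF}). For dendrites with two pieces, the link between crowding and non-recurrence of the critical point, and the use of quasiconformal methods, go back to \cite{ERS,HP}.

\subsection*{Organization of this paper}
Section~\ref{s:small} contains the distortion estimate for $q$ and the proof of bounded turning for postcritically finite systems. In Section~\ref{s:gaps} we study the complementary components of $A$. The quasisymmetric conjugacies are constructed in Section~\ref{s:qs}, and the rational map in Section~\ref{s:ext}. Theorems~\ref{thm:main} and~\ref{thm:gasket} are proved in Section~\ref{s:proof}. Section~\ref{s:ngon} deals with fractal $N$-gons, and Section~\ref{s:rem} lists some questions that remain.

\subsection*{Notation}
We write $\D$ for the open unit disk, $\T$ for its boundary, and $|I|$ for the length of an arc or interval $I$. Distances are Euclidean unless stated otherwise. A continuum is a non-empty compact connected set, and it is non-degenerate if it has more than one point. The $s$-th iterate of $q$ is $q^s$. We write $a\lesssim b$ if $a\le Lb$ with a constant $L$ that depends only on the system, and $a\asymp b$ if $a\lesssim b\lesssim a$.

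For a word $w=w_1\dots w_s$ in the letters $0,\dots,N-1$ we put $f_w=f_{w_1}\circ\dots\circ f_{w_s}$ and denote its ratio by $r_w$. The set $A_w=f_w(A)$ is a \emph{cell of level $s$}. Note that $q(A_w)=A_{w_2\dots w_s}$ and that $q^s=f_w^{-1}$ on $A_w$. The smallest and largest of the ratios $r_j=|\lambda_j|$ are $r_-$ and $r_+$. In Sections~\ref{s:small}--\ref{s:proof} we fix an invertible system and scale it so that $\diam(A)=1$.

\section{Iterates of small continua}\label{s:small}

In this section we show that $q$ has bounded distortion along orbits of small continua.

Two distinct affine maps of $\C$ agree in at most one point. Hence \emph{two distinct pieces have at most one common point}, and $C$ is finite. A connected attractor is locally connected \cite{Ha}. By a theorem of Bandt and Rao \cite{BR}, a connected self-similar set in the plane whose pieces have finite intersections satisfies the open set condition. This means that there is a bounded open set $O\ne\emptyset$ such that the sets $f_j(O)$ are disjoint subsets of $O$. Then the sets $f_w(O)$ are disjoint for distinct words of the same length. Comparing areas, we get a number $M_0$ such that for all $x\in\C$, $\rho>0$, and $s\in\N$,
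\begin{equation}\label{eq:crowd}
\#\{w\text{ of length }s: r_w=\rho,\ \dist(x,A_w)\le\rho\}\le M_0.
\end{equation}

Choose $\delta_0>0$ smaller than the distance between any two points of $C$, and smaller than $\dist(c,A_j)$ whenever $c\in C\setminus A_j$. Let $E\subset A$ be a continuum with $\diam(E)\le\delta_0$. If $E\cap C=\emptyset$, then $E$ lies in exactly one piece, and $q|E$ is a similarity. Otherwise $E$ contains exactly one point $c\in C$, and every non-empty set $E\cap A_j$ contains $c$. In both cases
\begin{equation}\label{eq:step}
\tfrac12\diam(E)\le\diam(q(E))\le\frac2{r_-}\diam(E).
\end{equation}

\begin{lemma}[Bounded distortion]\label{lem:dist}
There are $\delta\in(0,\delta_0]$ and $k\in\N$ with the following property. Let $E\subset A$ be a continuum and $s\ge0$, and suppose that $\diam(q^i(E))\le\delta$ for $0\le i<s$. Then:
\begin{enumerate}
\item\label{d1} Fewer than $k$ of the indices $0\le i<s$ satisfy $q^i(E)\cap C\ne\emptyset$.
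\item\label{d2} There is $\rho\in(0,r_+^{s-k}]$ such that $\diam(E')\asymp\rho\diam(q^s(E'))$ for all continua $E'\subset E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $k$ with $2^k>M_0(k+1)^N$, and let $\delta=\min\{\delta_0,(r_-/3)^{k+1}\}$. Put $E_i=q^i(E)$, and call $i$ \emph{critical} if $E_i\cap C\ne\emptyset$.

\smallskip
\ref{d1} Suppose this fails. After decreasing $s$, exactly $k$ of the indices $0\le i<s$ are critical. We form words $w=w_1\dots w_s$ as follows. If $i$ is not critical, $w_{i+1}$ is the label of the piece containing $E_i$. If $i$ is critical, we fix two pieces that contain the point of $E_i\cap C$ and allow either label for $w_{i+1}$. This gives $2^k$ words.

Let $w$ be one of them. Pick $y_s\in E_s$, and define $y_i=f_{w_{i+1}}(y_{i+1})$ and $e_i=\diam(E_i\cup\{y_i\})$. If $i$ is not critical, then $e_i=r_{w_{i+1}}e_{i+1}$. If $i$ is critical, the set $f_{w_{i+1}}(E_{i+1}\cup\{y_{i+1}\})$ contains $y_i$ and meets $E_i$. So by \eqref{eq:step},
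\[
e_i\le\diam(E_i)+e_{i+1}\le3e_{i+1}\le\frac3{r_-}r_{w_{i+1}}e_{i+1}.
\]
Since $e_s\le2\delta/r_-$, we obtain $e_0\le(3/r_-)^{k+1}\delta r_w\le r_w$. As $y_0\in A_w$, this shows that $\dist(x,A_w)\le r_w$ for each $x\in E$.

The ratio $r_w$ depends only on how often each letter is used at the critical indices. So it takes at most $(k+1)^N$ values, and more than $M_0$ of our words have the same ratio. This contradicts \eqref{eq:crowd}.

\smallskip
\ref{d2} If $i$ is not critical, $q|E_i$ is the inverse of one of the maps $f_j$. Let $\rho$ be the product of the corresponding ratios $r_j$. At the fewer than $k$ critical indices we apply \eqref{eq:step} to $q^i(E')$.
\end{proof}

We keep these numbers $\delta$ and $k$ from now on.

\begin{cor}\label{cor:dist}
The following hold:
\begin{enumerate}
\item\label{c1} Each non-degenerate continuum in $A$ has an iterate of diameter greater than $\delta$.
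\item\label{c2} Each orbit of $q$ visits $C$ fewer than $k$ times. In particular, periodic orbits avoid $C$.
\item\label{c3} No point of $C$ is a limit point of its own orbit.
\item\label{c4} For each $x\in A$ the set $A\setminus\{x\}$ has finitely many components.
\end{enumerate}
\end{cor}

\begin{proof}
Part \ref{c1} follows from Lemma~\ref{lem:dist}~\ref{d2}, and part \ref{c2} from Lemma~\ref{lem:dist}~\ref{d1} applied to a point.

\smallskip
\ref{c3} Suppose the orbit of $c\in C$ returns arbitrarily close to $c$. We construct continua $E^\ell\ni c$ and times $s_\ell$ such that $\diam(q^i(E^\ell))<\delta$ for $0\le i\le s_\ell$, and at least $\ell$ of these iterates meet $C$. For $\ell=k$ this contradicts Lemma~\ref{lem:dist}.

Start with $E^1=\{c\}$ and $s_1=0$. Given $E^\ell$, local connectedness yields $t\ge1$ and a continuum $P\subset A$ containing $c$ and $q^t(c)$ that is so small that $\diam(q^i(E^\ell\cup P))<\delta$ for $0\le i\le s_\ell$. Let $w$ be a word of length $t$ with $c\in A_w$. Then $E^{\ell+1}=f_w(E^\ell\cup P)$ and $s_{\ell+1}=s_\ell+t$ are as required.

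\smallskip
\ref{c4} Choose $s_0$ with $r_+^{s_0}\le\delta$, and let $A_w$ be a cell of level $s$. By Lemma~\ref{lem:dist}, at most $k+s_0$ of the cells $q^i(A_w)$, $0\le i<s$, meet $C$. If $y\in A_w$ lies in another cell of level $s$, then $q^i(y)\in C$ for some $i<s$. Since $q^i$ is injective on $A_w$, there are at most $(k+s_0)\#C$ such points $y$.

By \ref{c2}, the point $x$ lies in at most $N^k$ cells of level $s$. Their union is therefore a neighborhood of $x$ in $A$ whose relative boundary has at most $M_1=N^k(k+s_0)\#C$ points. Every component of $A\setminus\{x\}$ has $x$ in its closure, and so meets this boundary for all large $s$. Hence there are at most $M_1$ components.
\end{proof}

\subsection*{Postcritically finite systems}
In an invertible system all pieces that meet at a point see the same orbit. If this orbit is finite, they are locally invariant under one and the same similarity. This rules out cusps.

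\begin{proposition}\label{prop:pcf}
The attractor of a postcritically finite invertible system is of bounded turning.
\end{proposition}

\begin{proof}
Let $c\in C$, and choose $t\ge1$ such that $z=q^t(c)$ is periodic, say of period $\ell$. The orbit of $z$ avoids $C$. So there is exactly one word $u$ of length $\ell$ with $z\in A_u$, and $f_u(x)=z+\mu(x-z)$ with $0<|\mu|<1$. Put $S(x)=c+\mu(x-c)$. If $w$ has length $t$ and $c\in A_w$, then $f_w(z)=c$ and hence $f_w\circ f_u=S\circ f_w$.

Let $X_s$ be the union of the cells of level $t+s\ell$ that contain $c$. If $c\in A_j$, let $X_s^j$ be the union of those among them whose first letter is $j$. Then $X_s$ is a continuum and a neighborhood of $c$ in $A$, and
\[
X_s=S^s(X_0),\qquad X_s\cap A_j=X_s^j=S^s(X_0^j).
\]
Suppose $c\in A_i\cap A_j$ with $i\ne j$. The closure of $X_0^i\setminus X_1$ does not contain $c$, and so has positive distance from $X_0^j$. The same is true with $i$ and $j$ interchanged.

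Let $x\in X_0^i$ and $y\in X_0^j$ be distinct, and let $s$ be maximal with $x,y\in X_s$. Applying $S^{-s}$ we see that $|x-y|\gtrsim|\mu|^s\asymp\diam(X_s)$. So $X_s$ is a continuum as required for $x$ and $y$.

All other pairs $x\in A_i$, $y\in A_j$ with $i\ne j$ and $x\neq y$ satisfy $|x-y|\gtrsim1$ by compactness. For them we can use $A$ itself. Finally, if $x,y\in A$ are arbitrary distinct points, choose a cell $A_w$ of maximal level that contains both. Then $f_w^{-1}(x)$ and $f_w^{-1}(y)$ lie in different pieces, and we apply $f_w$ to the continuum found for these points.
\end{proof}

\section{Gaps}\label{s:gaps}

A \emph{gap} is a component of $\Ch\setminus A$. We denote the gap containing $\infty$ by $U$. Since $A$ is a locally connected continuum, each gap is a simply connected domain with locally connected boundary, and for each $\varepsilon>0$ only finitely many gaps have diameter greater than $\varepsilon$. If $A$ has no cut points, all gaps are Jordan domains. For these facts see \cite[Chapter~VI]{Wh}.

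For each gap $W$ we fix a conformal map $\psi_W\colon\D\to W$. It extends continuously to $\overline\D$ and is not constant on any arc of $\T$ (see \cite[Chapter~2]{Po}). For an arc $I\subset\T$ we write
\[
a_W(I)=\diam(\psi_W(I)).
\]

\subsection*{Regular and singular gaps}
We call a gap $W$ \emph{regular of type $j$} if $\partial W\subset A_j$, and \emph{singular} if it is not regular of any type. A regular gap is bounded, and its type $j$ is unique. It is a component of $\Ch\setminus A_j$, so $W'=f_j^{-1}(W)$ is again a bounded gap.

\begin{lemma}\label{lem:finite}
There are only finitely many singular gaps. Starting from any gap, the step $W\mapsto W'$ leads to a singular gap after finitely many repetitions.
\end{lemma}

\begin{proof}
The second statement holds because each step enlarges the diameter by a factor of at least $1/r_+$.

By Corollary~\ref{cor:dist}~\ref{c4} there is $\varepsilon\in(0,\delta_0)$ smaller than the diameter of every component of $A\setminus\{c\}$, for all $c\in C$. It suffices to show that a gap $W$ with $\diam(W)<\varepsilon$ is regular. Its boundary contains at most one point $c\in C$. If $\partial W\setminus C$ is connected, it lies in one piece, and so does its closure $\partial W$.

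Otherwise $\psi_W^{-1}(c)$ contains two points of $\T$. The chord between them is mapped to a Jordan curve in $W\cup\{c\}$ that has points of $\partial W$ on both sides. The bounded side then contains a component of $A\setminus\{c\}$, which is impossible by the choice of $\varepsilon$.
\end{proof}

\subsection*{Crosscuts}
A crosscut $\gamma$ of a gap $W$ is the image under $\psi_W$ of a crosscut of $\D$, whose endpoints divide $\T$ into two arcs $I_1$ and $I_2$. We say that $W$ satisfies the \emph{crosscut condition} if there is $M$ such that always
\begin{equation}\label{eq:cross}
\min\{a_W(I_1),a_W(I_2)\}\le M\diam(\gamma).
\end{equation}
This is one of the usual ways to express that $W$ is a John domain (see \cite[Chapter~5]{Po}). The next two lemmas are of a standard type, and we include the short proofs.

\begin{lemma}\label{lem:cross}
The set $A$ is of bounded turning if and only if every gap satisfies the crosscut condition.
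\end{lemma}

\begin{proof}
Suppose $A$ is of bounded turning, and let $\gamma$ be a bounded crosscut of $W$. Join its endpoints by a continuum $E\subset A$ with $\diam(E)\le K\diam(\gamma)$. Then $\gamma\cup E$ lies in a closed disk $B$ of radius $(K+1)\diam(\gamma)$. Two points of $W\setminus B$ are separated neither by $\gamma\cup E$ nor by $\Ch\setminus W$. The intersection of these closed sets is the connected set $E$. By Janiszewski's theorem the two points lie in the same component of $W\setminus\gamma$. Hence one of the two components lies in $B$, and \eqref{eq:cross} follows.

Conversely, suppose all gaps satisfy \eqref{eq:cross}. By Lemma~\ref{lem:finite} each gap is similar to one of finitely many, so one constant $M$ works for all of them. Let $x,y\in A$. Each component $\gamma$ of $[x,y]\setminus A$ is a crosscut of a gap. We replace it by a path in $A$ with the same endpoints and of diameter at most $M\diam(\gamma)$. The result is a path in $A$ from $x$ to $y$ of diameter at most $(2M+1)|x-y|$.
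\end{proof}

Two arcs in $\T$ are \emph{adjacent} if they have disjoint interiors and a common endpoint.

\begin{lemma}\label{lem:mod}
Suppose $W$ satisfies the crosscut condition. For each $t\ge1$ there is $L=L(t,W)$ such that $|I|\le L|J|$ for all adjacent arcs $I,J\subset\T$ with $a_W(I)\le t\,a_W(J)$.
\end{lemma}

\begin{proof}
We may assume $7|J|<|I|$. Let $\zeta$ be a common endpoint. For $|J|<r<|I|/7$ consider the crosscut $\gamma_r=\{z\in\D:|z-\zeta|=r\}$. It has an endpoint in $I$. Of the two arcs that it determines, one contains $J$ and the other contains a half circle.

The function $a_W$ is bounded below on half circles, and $a_W(J)\le1$. So \eqref{eq:cross} gives $\diam(\psi_W(\gamma_r))\ge2b\,a_W(J)$ with $b=b(W)>0$. Therefore $\psi_W(\gamma_r)$ has length at least $b\,a_W(J)$ inside the disk $B$ of radius $(t+b)a_W(J)$ centered at $\psi_W(\zeta)$. By the Cauchy--Schwarz inequality,
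\[
b^2a_W(J)^2\le\pi r\int_{\gamma_r\cap\psi_W^{-1}(B)}|\psi_W'|^2\,|dz|.
\]
We divide by $r$ and integrate over $r$. This gives $b^2\log(|I|/(7|J|))\le\pi^2(t+b)^2$.
\end{proof}

\subsection*{Boundary maps}
Our construction uses planarity only through the following property.

\begin{definition}
The map $q$ \emph{respects gaps} if for each gap $W$ there are a gap $W'$ and an orientation-preserving covering map $g_W\colon\T\to\T$ with
\begin{equation}\label{eq:g}
q\circ\psi_W=\psi_{W'}\circ g_W\quad\text{on }\T.
\end{equation}
We denote the degree of $g_W$ by $d_W$.
\end{definition}

For a regular gap of type $j$ this holds with $W'=f_j^{-1}(W)$ and $d_W=1$, and we always make this choice. So only finitely many gaps have to be checked.

\begin{lemma}\label{lem:planar}
If the system is planar, then $q$ respects gaps.
\end{lemma}

\begin{proof}
Let $F$ be a branched covering as in the definition of planarity. It maps each gap $W$ properly onto a gap $W'$. So $G=\psi_{W'}^{-1}\circ F\circ\psi_W$ is a proper branched covering of $\D$, say of degree $d$.

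The map $F\circ\psi_W$ is uniformly continuous in the spherical metric. Moreover, connected subsets of $W'$ of small spherical diameter have small preimages under the conformal map $\psi_{W'}$. Hence $G$ is uniformly continuous and has boundary values $g_W$ that satisfy \eqref{eq:g}.

Near $\T$ a $d$-th root of $G$ is an orientation-preserving homeomorphism between ring domains. Its boundary values weakly preserve the cyclic order, so $g_W$ is monotone of degree $d$. Since $q$ is finite-to-one, \eqref{eq:g} shows that $g_W$ is not constant on any arc. Thus it is a covering map.
\end{proof}

\begin{lemma}\label{lem:nest}
Suppose $A$ has no cut points. Then:
\begin{enumerate}
\item\label{e1} If $A_j$ is nested in $A_i$, then $r_j<r_i$.
\item\label{e2} The map $q$ respects gaps if and only if no piece is nested in another. In this case necessarily $W'=U$ for all singular gaps $W$.
\end{enumerate}
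\end{lemma}

\begin{proof}
\ref{e1} The set $A_j\setminus A_i$ is $A_j$ minus at most one point, and so it is connected. Hence it lies in a bounded component of $\C\setminus A_i$, and thus in the interior of the convex hull of $A_i$. Of two points realizing the diameter of $A_j$, at least one lies in this interior. This implies $\diam(A_j)<\diam(A_i)$.

\smallskip
\ref{e2} We orient the boundary of each Jordan domain so that the domain is on the left. Let $W$ be a singular gap. Then $\partial W\setminus C$ consists of finitely many open arcs, and each such arc $\alpha$ lies in one piece $A_j$. The component of $\Ch\setminus A_j$ that contains $W$ has the form $f_j(W_\alpha)$ with a gap $W_\alpha$. The map $q$ sends $\alpha$ homeomorphically to an arc of $\partial W_\alpha$ and preserves orientation.

Two gaps that induce the same orientation on a common boundary arc coincide. So \eqref{eq:g} forces $W_\alpha=W'$ for all $\alpha$. Conversely, if all $W_\alpha$ are equal to one gap $W'$, then $q\colon\partial W\to\partial W'$ is continuous and increasing on each of finitely many arcs. It is then a covering map.

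Suppose no piece is nested in another. Then each bounded component of $\C\setminus A_j$ is a regular gap, and so cannot contain $W$. Hence $W_\alpha=U$ for all $\alpha$.

Now suppose a bounded component $\Omega$ of $\C\setminus A_i$ meets $A$. Near a point of $\partial\Omega\setminus C$ the sets $A$ and $A_i$ agree. So there is a gap $W\subset\Omega$ whose boundary contains an arc of $\partial\Omega$. Since $W\ne\Omega$, the curve $\partial W$ enters $\Omega$. Thus $W$ is singular, and $\partial W\setminus C$ has components $\alpha\subset A_i$ and $\beta\subset A_j$, where $A_j$ is nested in $A_i$.

Here $W_\alpha=f_i^{-1}(\Omega)$ is bounded. If $W_\beta$ were bounded, then $\alpha$ would lie in a bounded component of $\C\setminus A_j$. So $A_i$ would be nested in $A_j$, contrary to \ref{e1}. Hence $W_\beta=U\ne W_\alpha$, and $q$ does not respect gaps.
\end{proof}

\section{Quasisymmetric coordinates}\label{s:qs}

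In this and the next section we assume that $A$ is of bounded turning and that $q$ respects gaps. Let $\W$ consist of the singular gaps and all their images under repeated application of $W\mapsto W'$. By Lemma~\ref{lem:finite} this set is finite. We now find coordinates in which the maps $g_W$, $W\in\W$, become power maps.

For $W\in\W$ let $G_W\colon\R\to\R$ be a lift of $g_W$ under $x\mapsto e^{2\pi ix}$. Then $G_W(x+1)=G_W(x)+d_W$. We denote by $G_W^{(s)}$ the composition of the first $s$ of these lifts along the sequence $W,W',W'',\dots$, and by $d_W^{(s)}$ the product of their degrees.

\begin{lemma}\label{lem:grow}
For all $W\in\W$ and all non-degenerate intervals $I\subset\R$ we have $|G_W^{(s)}(I)|\to\infty$ as $s\to\infty$.
\end{lemma}

\begin{proof}
The maps $\psi_W$, $W\in\W$, are uniformly continuous on $\T$. So by \eqref{eq:g} and Corollary~\ref{cor:dist}~\ref{c1} there is $\varepsilon>0$ such that for all $W$ and $I$ we have $|G_W^{(s)}(I)|>\varepsilon$ for some $s\ge1$. By compactness there is $s_1$ such that one can take $s\le s_1$ whenever $|I|\ge\varepsilon$.

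Thus once the iterates of an interval have reached length $\varepsilon$, they do so again at least every $s_1$ steps. By uniform continuity of the maps $G_W$, their lengths stay above some $\varepsilon'>0$ in between, where $\varepsilon'$ does not depend on $W$ or $I$. So $\liminf_s|G_W^{(s)}(I)|\ge\varepsilon'$ for every $I$. Dividing $I$ into $\ell$ subintervals improves this bound to $\ell\varepsilon'$, and $\ell$ is arbitrary.
\end{proof}

For $I=[0,1]$ the lemma gives $d_W^{(s)}\to\infty$. The growth is exponential, because $\W$ is finite. Since $G_W(x)-d_Wx$ is bounded, the limit
\begin{equation}\label{eq:H}
H_W=\lim_{s\to\infty}G_W^{(s)}/d_W^{(s)}
\end{equation}
exists, and the convergence is uniform. The function $H_W$ is continuous and non-decreasing, and
\[
H_W(x+1)=H_W(x)+1,\qquad H_{W'}\circ G_W=d_WH_W.
\]
If $H_W$ were constant on an interval, then the iterates of this interval would all have length less than $1$, contrary to Lemma~\ref{lem:grow}. So $H_W$ is the lift of a homeomorphism $h_W\colon\T\to\T$, and
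\begin{equation}\label{eq:conj}
h_{W'}(g_W(\zeta))=h_W(\zeta)^{d_W}\quad\text{for }\zeta\in\T.
\end{equation}

\begin{proposition}\label{prop:qs}
The homeomorphisms $h_W$, $W\in\W$, are quasisymmetric.
\end{proposition}

\begin{proof}
Let $I,J\subset\T$ be adjacent arcs with $|h_W(I)|=|h_W(J)|$. It suffices to show that $|I|\asymp|J|$.

Let $E=\psi_W(I\cup J)$, and let $s\ge0$ be the first time with $\diam(q^s(E))>\delta$. Let $V\in\W$ be the gap reached from $W$ after $s$ steps. Let $I_s$ and $J_s$ be the images of $I$ and $J$ under the corresponding composition of boundary maps. Then
\[
q^s(\psi_W(I))=\psi_V(I_s),\qquad q^s(\psi_W(J))=\psi_V(J_s).
\]
By \eqref{eq:conj} the sets $h_V(I_s)$ and $h_V(J_s)$ have the same length. This length is $\gtrsim1$, because $\psi_V\circ h_V^{-1}$ is uniformly continuous and $\psi_V(I_s\cup J_s)$ has diameter greater than $\delta$. Since $\psi_V\circ h_V^{-1}$ is not constant on any arc, compactness now gives $a_V(I_s)\asymp1\asymp a_V(J_s)$.

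We apply Lemma~\ref{lem:dist}~\ref{d2} to the subcontinua $\psi_W(I)$ and $\psi_W(J)$ of $E$. This yields $a_W(I)\asymp\rho\asymp a_W(J)$. By Lemmas~\ref{lem:cross} and~\ref{lem:mod} we conclude that $|I|\asymp|J|$.
\end{proof}

\section{The quasiregular extension}\label{s:ext}

We now fill in the gaps. For the planar theory of quasiconformal and quasiregular maps we refer to \cite{AIM}.

For $W\in\W$ let $\widetilde h_W\colon\overline\D\to\overline\D$ be the Douady--Earle extension of $h_W$. It is a homeomorphism, it is quasiconformal on $\D$ because $h_W$ is quasisymmetric, and it commutes with every rotation that commutes with $h_W$ \cite{DE}. Put $\Phi_W=\widetilde h_W\circ\psi_W^{-1}\colon W\to\D$. We call $\Phi_W^{-1}(0)$ the \emph{center} of $W$. Define $F\colon\Ch\to\Ch$ by
\begin{equation}\label{eq:F}
F(z)=\begin{cases}
q(z)&\text{for }z\in A,\\
\Phi_{W'}^{-1}\bigl(\Phi_W(z)^{d_W}\bigr)&\text{for }z\in W\in\W,\\
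f_j^{-1}(z)&\text{for $z$ in a gap of type $j$ that is not in $\W$.}
\end{cases}
\end{equation}

\begin{lemma}\label{lem:qr}
The map $F$ is quasiregular, and its derivative is conformal at almost every point of $A$.
\end{lemma}

\begin{proof}
Let $\Lambda_j$ be the union of $A_j$ and all gaps of type $j$ that are not in $\W$. These gaps have their boundaries in $A_j$, so $\Lambda_j$ is closed. On $\Lambda_j$ we have $F=f_j^{-1}$. By \eqref{eq:g} and \eqref{eq:conj}, $F$ is continuous on $\overline W$ for each $W\in\W$. These finitely many closed sets cover $\Ch$, and so $F$ is continuous. On the gaps it is $K_0$-quasiregular for some $K_0$.

Let $x\in A_j\setminus C$. Choose an open disk $B$ around $x$ that meets no other piece and on which $F$ is bounded. Every regular gap that meets $B$ has a boundary point in $B$, and so is of type $j$. Hence the continuous function $u=F-f_j^{-1}$ vanishes on $B\cap\Lambda_j$, and $B\setminus\Lambda_j$ is covered by the gaps in $\W$. On these $F$ is $K_0$-quasiregular with finite multiplicity. It follows that $Du$ is square-integrable on $B\setminus\Lambda_j$.

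We now argue as for Rickman's gluing lemma (see \cite{BF}). Let $v$ be the real or the imaginary part of $u$. The functions $\operatorname{sign}(v)\max\{|v|-\varepsilon,0\}$ vanish near $B\cap\Lambda_j$ and converge to $v$ as $\varepsilon\to0$. Their gradients converge in $L^2(B)$ to the field that equals $\nabla v$ off $\Lambda_j$ and $0$ on $\Lambda_j$. Thus $u\in W^{1,2}(B)$, and $Du=0$ almost everywhere on $B\cap\Lambda_j$.

This shows that $F$ is $K_0$-quasiregular on $\Ch\setminus C$ and has a conformal derivative almost everywhere on $A$. The finite set $C$ is removable, because $F$ is continuous.
\end{proof}

The following observation applies to $F$, and we will also need it for the converse.

\begin{lemma}\label{lem:deg}
Let $F$ be any orientation-preserving branched covering of $\Ch$ that extends $q$ and satisfies $F^{-1}(A)=A$. Then $F$ has degree $N$, and its critical points in $A$ are the points of $C$.
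\end{lemma}

\begin{proof}
Each point of $A\setminus q(C)$ has exactly $N$ preimages, and infinitely many of these points are regular values. So the degree is $N$. The local degree at $x\in A$ is at least the number of pieces that contain $x$. For each $y\in A$ these numbers add up to $N$ over $F^{-1}(y)=\{f_0(y),\dots,f_{N-1}(y)\}$. Hence equality holds at every point.
\end{proof}

\begin{proposition}\label{prop:ext}
If $A$ is of bounded turning and $q$ respects gaps, then the system is realized by a rational map $R$ that is quasiconformally conjugate to the map $F$ in \eqref{eq:F}. If the system is postcritically finite, then so is $R$.
\end{proposition}

\begin{proof}
We define a Beltrami coefficient $\mu$ as follows. On $A$ we let $\mu=0$. On $W\in\W$ we let $\mu$ be the Beltrami coefficient of $\Phi_W$. Every other gap is carried to a gap in $\W$ by an iterate of $F$ that is a similarity on it. There we define $\mu$ by pulling back, using the first such iterate. Then $\|\mu\|_\infty<1$. Moreover, $F^*\mu=\mu$ almost everywhere: on the gaps this holds by construction, and on $A$ by Lemma~\ref{lem:qr}.

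Let $\varphi\colon\Ch\to\Ch$ be quasiconformal with Beltrami coefficient $\mu$. Then $R=\varphi\circ F\circ\varphi^{-1}$ is holomorphic, and hence rational.

Every gap is eventually mapped into a cycle of gaps in $\W$. The first return map there is conjugate to $z\mapsto z^d$ on $\D$, where $d\ge2$ by Lemma~\ref{lem:grow}. So the iterates of $F$ are equicontinuous near each point outside $A$. They are not equicontinuous at any point of $A$, because such a point lies in arbitrarily small cells and each cell has an iterate equal to $A$. Thus $J(R)=\varphi(A)$.

By Lemma~\ref{lem:deg} and \eqref{eq:F}, each critical point of $F$ lies in $C$ or is the center of a gap in $\W$. Centers are mapped to centers, and this gives the last assertion.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:gasket}}\label{s:proof}

It remains to see that bounded turning is necessary. A rational map is \emph{semi-hyperbolic} if it has no parabolic cycles and no recurrent critical points in its Julia set. We use the theorem of Mihalache \cite{Mi}, due to Carleson, Jones, and Yoccoz \cite{CJY} for polynomials, that each Fatou component $\Omega$ of such a map is a John domain. That is, there are $z_0\in\Omega$ and $\varepsilon>0$ such that every $z\in\Omega$ is joined to $z_0$ by a path in $\Omega$ whose points $\zeta$ satisfy $\dist(\zeta,\partial\Omega)\ge\varepsilon\dist(\zeta,z)$ in the spherical metric.

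\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the system is planar and $A$ is of bounded turning, then it is realized by Lemma~\ref{lem:planar} and Proposition~\ref{prop:ext}.

Now suppose that $R$ and $\varphi$ realize the system. The map $\varphi^{-1}\circ R\circ\varphi$ shows that it is planar. By Lemma~\ref{lem:deg} and Corollary~\ref{cor:dist}~\ref{c3}, no critical point of $R$ in $J(R)$ is recurrent.

Let $x\in A$ be periodic. Its orbit avoids $C$. So near $x$ in $A$ the first return map has the form $z\mapsto x+\nu(z-x)$ with $|\nu|>1$. The map $\varphi$ is quasisymmetric in the spherical metric. Hence a sufficiently high iterate of the first return map of $R$ at least doubles the distance to $\varphi(x)$ for all points of $J(R)$ close to $\varphi(x)$. Thus all cycles in $J(R)$ are repelling, and $R$ is semi-hyperbolic.

Let $\gamma$ be a crosscut of a gap $W$, and let $\Omega=\varphi(W)$, with $z_0$ and $\varepsilon$ as above. For the moment we use spherical diameters. If $z_0\in\varphi(\gamma)$, then the diameter of $\gamma$ is bounded below. Otherwise let $\Omega'$ be the component of $\Omega\setminus\varphi(\gamma)$ that does not contain $z_0$. The John path from any $z\in\Omega'$ crosses $\varphi(\gamma)$, and so $\dist(z,\varphi(\gamma))\le\diam(\varphi(\gamma))/\varepsilon$. By quasisymmetry, the diameter of $\varphi^{-1}(\Omega')$ is at most a constant multiple of that of $\gamma$.

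The spherical metric is dominated by a multiple of the Euclidean one, and the two are comparable on $A$. So $W$ satisfies the crosscut condition. By Lemma~\ref{lem:cross}, $A$ is of bounded turning.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gasket}]
If the system is realized, then it is planar and $A$ is of bounded turning by Theorem~\ref{thm:main}. Lemmas~\ref{lem:planar} and~\ref{lem:nest} exclude nested pieces. The converse follows from Lemma~\ref{lem:nest}~\ref{e2} and Proposition~\ref{prop:ext}, and the last statement from Lemma~\ref{lem:nest}~\ref{e1}.
\end{proof}

\section{Fractal $N$-gons}\label{s:ngon}

Until the proof of Corollary~\ref{cor:poly} we assume that the maps \eqref{eq:ngon} form an invertible system with $0\notin A$. We first determine how the pieces fit together. Note that $A_{j+1}=\xi A_j$.

\subsection*{The arrangement of the pieces}
Hopf's chord theorem \cite{Ho} implies the following: if a plane continuum contains two points with difference $\ell\tau$, where $\tau\in\C$ and $\ell\in\N$, then it contains two points with difference $\tau$. We apply this with $\tau=2\pi i/N$ to a logarithm of an arc, and obtain:
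\begin{equation}\label{eq:hopf}
\parbox{0.82\textwidth}{an arc in $\C\setminus\{0\}$ from $y$ to $\xi^\ell y$, where $\ell\not\equiv0\bmod N$, contains two points of the form $z$ and $\xi z$.}
\end{equation}

Since $A$ is connected, there is a point $x\in A_0\cap A_\ell$ for some $\ell\not\equiv0$. Then $A_0$ contains an arc from $\xi^{-\ell}x$ to $x$, and \eqref{eq:hopf} shows that $A_0\cap A_1\ne\emptyset$. So $A_0\cap A_1=\{p\}$ with $p\ne0$. The points $p_j=\xi^jp\in A_j\cap A_{j+1}$ are distinct.

The identity $f_j^{-1}(p_j)=f_{j+1}^{-1}(p_j)$ reads
\[
\xi^{\sigma(j+1)-\sigma(j)}(p-1)=p-\xi.
\]
So $\sigma(j+1)-\sigma(j)$ is a constant $a\in\Z/N\Z$. Here $a\ne0$ because $\xi\ne1$, and $a\ne1$ because $p\ne0$. In particular, $N\ge3$. Let $n\in\{2,\dots,N-1\}$ represent $1-a$. A direct computation gives
\begin{equation}\label{eq:sym}
q(\xi z)=\xi^nq(z),\qquad |p-1|=\frac{\sin(\pi/N)}{\sin(\pi(n-1)/N)}.
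\end{equation}

\begin{lemma}\label{lem:neck}
The set $A$ has no cut points, and $A_i\cap A_j=\emptyset$ unless $i-j\in\{0,\pm1\}$.
\end{lemma}

\begin{proof}
Suppose $q(x)$ is not a cut point. Then each set $A_j\setminus\{x\}$ is connected. Consecutive ones share the point $p_j$, with at most one exception. So $x$ is not a cut point either. By Corollary~\ref{cor:dist}~\ref{c2} it therefore suffices to consider points $x$ whose orbit avoids $C$.

Such a point lies in exactly one cell of each level $s$. Let $Y_s$ be the union of the other cells of level $s$. These sets increase to $A\setminus\{x\}$, and we show by induction that they are connected. For $s=1$ this is clear.

Let $A_w$ be the cell of level $s$ that contains $x$. Then $Y_{s+1}=Y_s\cup f_w(Y)$, where $Y$ is a union of $N-1$ pieces and hence connected. By \eqref{eq:sym}, the cell $A_w$ meets its two neighbors in the parent cell at points of the form $f_w(y)$ and $f_w(\xi^ny)$. Both lie in $Y_s$. If $y\in A_i$, then $\xi^ny\in A_{i+n}$, and at least one of the two pieces $A_i$, $A_{i+n}$ belongs to $Y$. So $f_w(Y)$ meets $Y_s$, and $Y_{s+1}$ is connected.

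For the second statement let $x\in A_0\cap A_\ell$ with $\ell\notin\{0,\pm1\}$. One of the points $p_{-1},p_0$ differs from both $\xi^{-\ell}x$ and $x$. As $A_0$ is locally connected and has no cut points, it contains an arc from $\xi^{-\ell}x$ to $x$ that avoids this point. By \eqref{eq:hopf} the arc contains points $z$ and $\xi z$. Then $\xi z\in A_0\cap A_1$, so $\xi z=p_0$ and $z=p_{-1}$. This is a contradiction.
\end{proof}

By Lemma~\ref{lem:nest} no piece is nested in another, and $q$ respects gaps. Let $D=\Ch\setminus U$ and $D_j=f_j(D)$. These are closed Jordan domains, and $D_i\cap D_j=A_i\cap A_j$ for $i\ne j$. So the $D_j$ form a closed chain, and the complement of their union has exactly two components. These are the singular gaps. One is $U$, and we call the other $V$. The Jordan domain $V$ is invariant under the rotation $z\mapsto\xi z$, and so it contains $0$. By Lemma~\ref{lem:nest} we have $U'=V'=U$, and hence $\W=\{U,V\}$.

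\subsection*{The McMullen map}

\begin{proof}[Proof of Theorem~\ref{thm:ngon}]
We have already found $n$.

\smallskip
\ref{n1} In view of Theorem~\ref{thm:main} and Proposition~\ref{prop:pcf}, we may assume that $A$ is of bounded turning. We have to show that the map in Proposition~\ref{prop:ext} can be chosen to be a McMullen map.

Normalize $\psi_U(0)=\infty$ and $\psi_V(0)=0$. Then $\psi_U(\xi z)=\xi^{-1}\psi_U(z)$ and $\psi_V(\xi z)=\xi\psi_V(z)$. By \eqref{eq:g} and \eqref{eq:sym},
\[
g_U(\xi\zeta)=\xi^ng_U(\zeta),\qquad g_V(\xi\zeta)=\xi^mg_V(\zeta).
\]
So $d_U\equiv n$ and $d_V\equiv m$ modulo $N$. The map $F$ in \eqref{eq:F} has degree $N$, and $F^{-1}(U)=U\cup V$. Hence $d_U+d_V=N$, and so $d_U=n$ and $d_V=m$.

It follows that $G_W(x+1/N)=G_W(x)+d_W/N$ for $W\in\{U,V\}$. By \eqref{eq:H}, the maps $h_U$ and $h_V$ commute with multiplication by $\xi$. The same then holds for $\widetilde h_U$ and $\widetilde h_V$, which therefore fix $0$. Thus the centers of $U$ and $V$ are $\infty$ and $0$, and $F(\xi z)=\xi^nF(z)$ on all of $\Ch$. Moreover, the Beltrami coefficient $\mu$ in the proof of Proposition~\ref{prop:ext} is invariant under the rotation.

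Normalize $\varphi$ so that it fixes $0$ and $\infty$. It then conjugates the rotation to a M\"obius map $z\mapsto\omega z$, where $\omega$ is a primitive $N$-th root of unity. The rational map $R=\varphi\circ F\circ\varphi^{-1}$ has a pole of order $n$ at $\infty$, a pole of order $m$ at $0$, and no other poles. So it is a Laurent polynomial with exponents between $-m$ and $n$. Since $R(\omega z)=\omega^nR(z)$, only exponents congruent to $n$ modulo $N$ occur. Hence $R(z)=c_1z^n+c_2/z^m$ with $c_1,c_2\ne0$. As $n\ge2$, a linear change of coordinates makes $c_1=1$.

\smallskip
\ref{n2} Suppose $\widetilde R(z)=z^{n'}+c/z^{m'}$ realizes the system by a map $\widetilde\varphi$. Then $n'+m'=N$ by Lemma~\ref{lem:deg}. The proofs of Lemmas~\ref{lem:planar} and~\ref{lem:nest} show that $\widetilde R$ maps $\widetilde\varphi(W)$ onto $\widetilde\varphi(W')$ with degree $d_W$, for each gap $W$. So $\widetilde\varphi(U)$ is the only invariant Fatou component of $\widetilde R$, and $\widetilde R$ has degree $n<N$ on it. This component is the immediate basin of $\infty$. It cannot also contain the pole $0$, and therefore $n=n'$.

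\smallskip
\ref{n3} We have $|n-m-2|\le N-2$, so we may assume $N\ge16$. The sets $D_j\subset D$ have disjoint interiors. Comparing areas gives $N|\lambda|^2\le1$.

Let $\rho=\max_{z\in A_0}|z-1|$. Then $A$ lies in the ring $1-\rho\le|z|\le1+\rho$. Hence $\rho\le|\lambda|(1+\rho)$, and so $\rho\le1/(\sqrt N-1)\le1/3$. The open disk of radius $1-\rho$ about $0$ lies in $V\subset D$. Thus $D_0$ and $D_1$ contain disjoint open disks of radius $|\lambda|(1-\rho)$ about $1$ and $\xi$. This shows that
\[
\rho\,\frac{1-\rho}{1+\rho}\le|\lambda|(1-\rho)\le\sin(\pi/N).
\]
In particular, $\rho\le2\pi/N$. Since $|p-1|\le\rho$, equation \eqref{eq:sym} now yields
\[
\cos\frac{\pi(n-m-2)}{2N}=\sin\frac{\pi(n-1)}N\ge\frac{1-\rho}{1+\rho}\ge1-\frac{4\pi}N.
\]
Using $\cos t\le1-4t^2/\pi^2$ for $|t|\le\pi/2$, we obtain $(n-m-2)^2\le4\pi N<16N$.
\end{proof}

Since $q(p_j)\in\partial U$, the finite critical values of the map in \ref{n1} lie on the boundary of the immediate basin of $\infty$. In the postcritically finite case the $N$ critical points $\varphi(p_j)$ are strictly preperiodic to repelling cycles. So we obtain Misiurewicz parameters of the type considered in \cite{DMS,Si}.

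\begin{proof}[Proof of Corollary~\ref{cor:poly}]
For $0<\lambda<1$ the convex hull of $A$ is the regular polygon whose vertices are the points $\xi^j/(1-\lambda)\in A$. Put $b=\lambda/(1-\lambda)$. The convex hull of $A_0$ has the vertices $1+b\xi^j$. Their signed distances to the line $\R e^{i\pi/N}$ are
\[
b\sin\frac{(2j-1)\pi}N-\sin\frac\pi N.
\]
As $N$ is not divisible by $4$, this is maximal for exactly one $j$ modulo $N$, namely $j=\kappa=\lfloor N/4\rfloor+1$. For the polygasket the maximum is $0$.

Let $p=1+b\xi^\kappa$. Then $p\ne0$, because $2\kappa\ne N$. By symmetry in the real axis, $A_0$ lies in the sector $|\arg z|\le\pi/N$ and meets its boundary only at $p$ and $\overline p$. So $0\notin A$, and the only common points of distinct pieces are the points $\xi^jp$.

From $p=\xi\overline p$ we get $p-\xi=b\xi^{1-\kappa}=\xi^{1-2\kappa}(p-1)$. Hence the system is invertible for $\sigma(j)=(1-2\kappa)j$, and $n=2\kappa$. The map $q$ sends the points $\xi^jp$ and the vertices of the convex hull of $A$ to such vertices. So the system is postcritically finite, and Theorem~\ref{thm:ngon}~\ref{n1} applies.
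\end{proof}

\section{Concluding remarks and open problems}\label{s:rem}

Let $A$ be the attractor of a planar, postcritically finite invertible system. Our construction extends $q$ to a postcritically finite branched covering that is conjugate to a rational map. In other words, the realization of $A$ by similarities already rules out Thurston obstructions for this extension.

If $A$ is not of bounded turning, then Theorem~\ref{thm:main} excludes a quasiconformal conjugacy. We have not decided whether a topological conjugacy exists in this case. Corollary~\ref{cor:dist} still holds, and it suggests that the rational map would have to be semi-hyperbolic.

\begin{problem}
Is the map $q$ of every planar invertible system topologically conjugate to a rational map on its Julia set?
\end{problem}

Theorem~\ref{thm:ngon} assigns a McMullen map to each invertible $N$-gon of bounded turning with $0\notin A$. About the range of this assignment we have only proved the restriction on the exponents. For the polygaskets $|n-m-2|\le1$. When $N$ is large, however, neighboring pieces can mesh like cogwheels, and their point of contact may be far from the line through their centers.

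\begin{problem}
Is the order $\sqrt N$ in Theorem~\ref{thm:ngon}~\ref{n3} sharp? For given exponents $n$ and $m$, which parameters $c$ correspond to fractal $N$-gons?
\end{problem}

\begin{thebibliography}{DMS07}

\bibitem[AIM09]{AIM} K.~Astala, T.~Iwaniec, and G.~Martin, \emph{Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}, Princeton Univ.\ Press, Princeton, NJ, 2009.

\bibitem[Ba02]{Ba} C.~Bandt, \emph{On the Mandelbrot set for pairs of linear maps}, Nonlinearity 15 (2002), 1127--1147.

\bibitem[BH08]{BH} C.~Bandt and N.V.~Hung, \emph{Fractal $n$-gons and their Mandelbrot sets}, Nonlinearity 21 (2008), 2653--2670.

\bibitem[BR07]{BR} C.~Bandt and H.~Rao, \emph{Topology and separation of self-similar fractals in the plane}, Nonlinearity 20 (2007), 1463--1474.

\bibitem[BF14]{BF} B.~Branner and N.~Fagella, \emph{Quasiconformal Surgery in Holomorphic Dynamics}, Cambridge Univ.\ Press, Cambridge, 2014.

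\bibitem[CJY94]{CJY} L.~Carleson, P.W.~Jones, and J.-C.~Yoccoz, \emph{Julia and John}, Bol.\ Soc.\ Brasil.\ Mat.\ (N.S.) 25 (1994), 1--30.

\bibitem[DMS07]{DMS} R.L.~Devaney, M.~Moreno Rocha, and S.~Siegmund, \emph{Rational maps with generalized Sierpinski gasket Julia sets}, Topology Appl.\ 154 (2007), 11--27.

\bibitem[DE86]{DE} A.~Douady and C.J.~Earle, \emph{Conformally natural extension of homeomorphisms of the circle}, Acta Math.\ 157 (1986), 23--48.

\bibitem[ERS10]{ERS} K.I.~Ero\u glu, S.~Rohde, and B.~Solomyak, \emph{Quasisymmetric conjugacy between quadratic dynamics and iterated function systems}, Ergodic Theory Dynam.\ Systems 30 (2010), 1665--1684.

\bibitem[HP12]{HP} P.~Ha\"\i ssinsky and K.M.~Pilgrim, \emph{Examples of coarse expanding conformal maps}, Discrete Contin.\ Dyn.\ Syst.\ 32 (2012), 2403--2416.

\bibitem[Ha85]{Ha} M.~Hata, \emph{On the structure of self-similar sets}, Japan J.\ Appl.\ Math.\ 2 (1985), 381--414.

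\bibitem[Ho37]{Ho} H.~Hopf, \emph{\"Uber die Sehnen ebener Kontinuen und die Schleifen geschlossener Wege}, Comment.\ Math.\ Helv.\ 9 (1937), 303--319.

\bibitem[IV26]{IV} F.~Ioannidis and V.~Vellis, \emph{Quasiconformal uniformization and extension for planar trees}, preprint, 2026, arXiv:2610.14236.

\bibitem[Ka00]{Ka} A.~Kameyama, \emph{Julia sets of postcritically finite rational maps and topological self-similar sets}, Nonlinearity 13 (2000), 165--188.

\bibitem[Mi11]{Mi} N.~Mihalache, \emph{Julia and John revisited}, Fund.\ Math.\ 215 (2011), 67--86.

\bibitem[Po92]{Po} Ch.~Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, Berlin, 1992.

\bibitem[Si26]{Si} S.~Silvestri, \emph{Sierpi\'nski gaskets Julia set and postcritically finite fractals}, preprint, 2026, arXiv:2611.30261.

\bibitem[Wh63]{Wh} G.T.~Whyburn, \emph{Analytic Topology}, Amer.\ Math.\ Soc., Providence, RI, 1963.

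\end{thebibliography}

\end{document}
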